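# Effective bulk viscosity of a hadron gas with a finite lifetime: bounds beyond linear response

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the bulk viscosity that a hadron gas displays in an isotropic expansion of finite size and finite duration $t_f$. Working with the nonlinear Boltzmann equation with resonance decays and binary collisions, we derive an explicit upper bound in terms of the Laplace transform $\hat\zeta(\omega)$ of the equilibrium Green-Kubo function, and a complementary lower bound. Neither requires a state close to equilibrium or a gap in the relaxation spectrum. When equilibration is limited by a slowly changing particle number, the effective viscosity lies between two multiples of $\hat\zeta(2/t_f)$, with factors independent of the duration and of the hierarchy of reaction rates. It follows that discarding the modes slower than the lifetime, as proposed by Rose, Torres-Rincon and Elfner, can underestimate the viscosity by an arbitrarily large factor. For small expansions lasting 10–30 fm, their published correlators at $T=114$–$172$ MeV give values typically 3–8 times larger than their estimate. The factor-of-two disagreement between their two box sizes at 172 MeV disappears.

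## I. Introduction

The bulk viscosity $\zeta$ measures how far the pressure of an expanding medium falls below its equilibrium value. In heavy-ion collisions it affects radial flow and particle yields, and it is now extracted from data together with the shear viscosity [1,2]. Comparing these extractions with microscopic theory is difficult in the hadronic phase, where some reactions take much longer than the fireball lives.

The difficulty is already present for pions. Including their rare number-changing collisions gives a viscosity that diverges at low temperature [3], while treating the pion number as conserved gives a much smaller one [4]. Rose, Torres-Rincon and Elfner [5] studied the full hadron gas with the transport code SMASH and found relaxation times ranging from below 1 fm to hundreds of fm. They distinguished an inclusive viscosity, which contains all modes, from an effective one, in which modes slower than the lifetime are deleted. They proposed that the latter is the coefficient seen by hydrodynamic fits. This cutoff was motivated physically but not derived from the dynamics of an expansion.

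Later work has refined the static coefficient for resonance gases and binary mixtures [6,7]. Finite frequencies are described in linear response by the relaxation theory of Mandelstam and Leontovich [8] and its relativistic extensions [9,10]. Beyond linear response, a fluid with a single nonequilibrium variable can be rewritten exactly as a bulk-viscous fluid [11], a method recently applied to quark equilibration [12]. A hadron gas, however, has infinitely many nonequilibrium variables, and its slow ones can move far from equilibrium. We know of no earlier result that controls its dissipation in that regime by the correlator measured in a box.

In this work we obtain such a result. Our tools are the relative entropy and square-root decomposition used for hydrodynamic limits [13], and the argument behind thermodynamic speed limits [14]. The main new statements are the explicit inequalities (13) and (14) and the two-sided estimate (19).

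In Sec. II we set up the model and define the effective viscosity. In Sec. III we treat small expansions, and in Sec. IV expansions of any size. In Sec. V we consider a gas with widely separated rates, reevaluate the results of Ref. [5] and compare with other approaches. Section VI contains our conclusions.

## II. Methodology

### A. Hadron gas modeling

We take finitely many hadron species, including their antiparticles, with Boltzmann statistics and zero net charges. Resonances may have fixed mass distributions, and all masses lie in an interval $[m_0,M]$ with $m_0>0$. The symbol $\int_p$ stands for $\int d^3p/(2\pi)^3$ together with the sum over species and spins and the average over masses.

The gas expands homogeneously and isotropically at the rate $\theta=\dot V/V\ge0$, so that only the bulk channel is driven:
$$
\Big(\partial_t-\frac{\theta}{3}\,\mathbf p\cdot\nabla_{\mathbf p}\Big)f=C[f].\tag{1}
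$$
The left-hand side is the time derivative at fixed comoving momentum $V^{1/3}\mathbf p$. The size of the expansion is $\ell=\ln[V(t_f)/V(0)]$.

Throughout, $T(t)$ is the temperature of an *ideal* fluid undergoing the same expansion, $\dot T=-c_s^2\theta T$. We write
$$
f=f_*F,\qquad f_*=e^{-E_p/T},
$$
and start from equilibrium, $F=1$. A star marks quantities computed with $f_*$.

The reactions $\alpha\leftrightarrow\beta$ obey detailed balance and have one or two hadrons on each side, as in Ref. [5]. Let $d\nu$ be the equilibrium rate per unit volume of either direction, with each reversible reaction counted once. The actual forward and backward rates are $A\,d\nu$ and $B\,d\nu$, where $A=\prod_\alpha F$ and $B=\prod_\beta F$. Thus
$$
\int_p\phi\,C[f]=-\int d\nu\,\Delta\phi\,(A-B),\qquad \Delta\phi=\sum_\alpha\phi-\sum_\beta\phi .\tag{2}
$$

We assume that the decay widths are bounded and that
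$$
\sigma_m=\sup\,\sigma_{\rm tot}v_{\rm M}<\infty .
$$
Here $v_{\rm M}$ is the Møller velocity, and $\sigma_{\rm tot}$ includes resonance formation. As usual in kinetic theory, solutions are taken to be regular enough for the energy and entropy balances to hold.

### B. Green-Kubo formalism

Define $\langle\phi,\psi\rangle=\int_pf_*\phi\psi$ and $\|\phi\|^2=\langle\phi,\phi\rangle$. The linearized collision operator $L$ is symmetric and nonnegative, with
$$
\langle\phi,L\phi\rangle=\int d\nu\,(\Delta\phi)^2 .
$$
It is bounded, because the reaction rate of each hadron is bounded.

At fixed comoving momentum we have $\partial_tf_*=-\theta Xf_*$, where
$$
X=\frac1T\Big(c_s^2E_p-\frac{p^2}{3E_p}\Big),\qquad c_s^2=\frac{\int_pf_*\,p^2}{3\int_pf_*E_p^2}\le\frac13 .
$$
Since $TX=(c_s^2-\frac13)E_p+m^2/(3E_p)$ decreases with $E_p$, it is largest for a hadron at rest. Hence
$$
X\le b\equiv c_s^2M/T .\tag{3}
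$$

The bulk correlator $C_\zeta(t)$ measured in a box corresponds in kinetic theory to
$$
G(t)\equiv\frac VT\,C_\zeta(t)=T\langle X,e^{-Lt}X\rangle .
$$
Its Laplace transform is
$$
\hat\zeta(\omega)=\int_0^\infty dt\,e^{-\omega t}G(t)=T\langle X,(\omega+L)^{-1}X\rangle .\tag{4}
$$

By the spectral theorem, $G(t)=\sum_iK_ie^{-t/\tau_i}$ with $K_i\ge0$, where the sum may be an integral. We put $K=G(0)$. The inclusive and the cutoff viscosities of Ref. [5] are
$$
\zeta=\hat\zeta(0)=\sum_iK_i\tau_i,\qquad \zeta_{\rm cut}=\sum_{\tau_i\le\tau^*}K_i\tau_i ,\tag{5}
$$
with $\tau^*$ of the order of $t_f$. We reserve the symbol $\zeta_{\rm eff}$ for the quantity defined next.

### C. Effective viscosity of an expansion

A viscous gas does less work than an ideal fluid and retains more energy. With $\mathcal E=V\epsilon$ the total energy, let
$$
\Sigma(t)=\frac{\mathcal E-\mathcal E_*}{T}.
$$
Using $\dot{\mathcal E}=-P\dot V$ and $\dot T=-c_s^2\theta T$, we find the exact relation
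$$
\dot\Sigma=-\frac{\theta V}{T}\,\Pi,\qquad \Pi\equiv P-P_*-c_s^2(\epsilon-\epsilon_*)=-T\langle X,F-1\rangle .\tag{6}
$$

Navier-Stokes hydrodynamics with the equilibrium equation of state gives $\Pi=-\zeta\theta$ to first order in the viscosity. We therefore define
$$
\zeta_{\rm eff}=\Sigma(t_f)\Big/\int_0^{t_f}dt\,\frac{\theta^2V}{T}.\tag{7}
$$
This is the constant viscosity for which that first-order calculation reproduces the true final energy. Matching the final state follows Paquet and Bass [15]. An overline will denote a time average with the same weight $\theta^2V/T$.

We also need the relative entropy $H$ and the entropy production rate $D$:
$$
H=V\!\int_pf_*\,h(F),\quad h(F)=F\ln F-F+1,\qquad D=V\!\int d\nu\,(A-B)\ln\frac AB .
$$
Both are nonnegative. The entropy $S=-V\int_p(f\ln f-f)$ satisfies $\dot S=D$, while $S_*$ is constant. Inserting $\ln f_*=-E_p/T$ gives $H=\Sigma-(S-S_*)$, that is,
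$$
\Sigma(t)=H(t)+\int_0^tdt'\,D(t').\tag{8}
$$
The second term is entropy already produced. The first is stored in degrees of freedom that have not yet relaxed. Both contribute to the final energy.

## III. Simple case: a small expansion

Linear response provides a reference for the nonlinear results. To first order in $\ell$, Eq. (1) becomes $\partial_t(F-1)=\theta X-L(F-1)$. This gives the familiar memory relation $\Pi(t)=-\int_0^tdt'\,G(t-t')\theta(t')$. For constant $\theta$, Eq. (7) reduces to
$$
\zeta_{\rm eff}=\int_0^{t_f}dt\,\Big(1-\frac t{t_f}\Big)G(t)=t_f\sum_iK_i\,\frac{x_i-1+e^{-x_i}}{x_i^2},\qquad x_i=\frac{t_f}{\tau_i}.\tag{9}
$$

A fast mode contributes $K_i\tau_i$, as in Eq. (5). A slow mode contributes $K_it_f/2$, where the cutoff assigns it zero.

The same mode contributes $t_fK_i/(x_i+2)$ to $\hat\zeta(2/t_f)$. The ratio of the two contributions is $1+u(x_i)/x_i^2$, with $u(x)=x-2+(x+2)e^{-x}$. Since $u(0)=u'(0)=0$ and $0\le u''=xe^{-x}\le1/e$, we have $0\le u\le x^2/(2e)$. For every relaxation spectrum, therefore,
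$$
\hat\zeta(2/t_f)\le\zeta_{\rm eff}\le1.19\,\hat\zeta(2/t_f)\qquad(\ell\to0).\tag{10}
$$

This elementary argument does not extend to a finite expansion. The operators $L$ at different temperatures need not commute, and the collision term can no longer be linearized.

## IV. Effect of a finite expansion

### A. Bulk pressure far from equilibrium

We first bound $-\Pi$ in an arbitrary state. Put $g=\sqrt F-1$, so that $F-1=2g+g^2$. The identity $h(F)-g^2=2\sqrt F\,h(\sqrt F)$ shows that $V\|g\|^2\le H$.

Fix $\omega\ge0$ such that $z=\hat\zeta(\omega)/T$ is finite, which is automatic for $\omega>0$. We estimate $\langle X,g\rangle$ by the Cauchy-Schwarz inequality for the operator $\omega+L$, and $\langle X,g^2\rangle$ by Eq. (3):
$$
-\frac\Pi T\le2\sqrt z\,\sqrt{\langle g,Lg\rangle+\omega\|g\|^2}+b\|g\|^2 .\tag{11}
$$

Next we compare the linearized form $\langle g,Lg\rangle$ with the nonlinear entropy production. Each side of a reaction contains at most two hadrons, so that exactly
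$$
\sqrt A-\sqrt B=\Delta g+Q_\alpha-Q_\beta .
$$
Here $Q_\alpha=g_1g_2$ if $\alpha$ consists of hadrons 1 and 2, and $Q_\alpha=0$ if it is a single resonance.

Summing the equilibrium rate over all reactions and both directions, with a given incoming pair, gives the total collision rate of that pair. Therefore
$$
\int d\nu\,(Q_\alpha-Q_\beta)^2\le2\int d\nu\,(Q_\alpha^2+Q_\beta^2)=\int_{p_1}\!\int_{p_2}f_{*1}f_{*2}\,\sigma_{\rm tot}v_{\rm M}\,g_1^2g_2^2\le\sigma_m\|g\|^4 .
$$
The factor 2 has cancelled the factor $1/2$ that counts unordered pairs.

We also have $(A-B)\ln(A/B)\ge4(\sqrt A-\sqrt B)^2$. The triangle inequality in $L^2(d\nu)$ then gives
$$
2\sqrt{\langle g,Lg\rangle}\le\sqrt{D/V}+2\sqrt{\sigma_m}\,\|g\|^2 .\tag{12}
$$

We insert this in Eq. (11) and use $\sqrt{(x+y)^2+w^2}\le\sqrt{x^2+w^2}+y$ for $y\ge0$. The result is
$$
-\frac\Pi T\le\sqrt{\frac{\hat\zeta(\omega)}{T}\,\frac{D+4\omega H}{V}}+\kappa\|g\|^2,\qquad \kappa=\frac{c_s^2M}{T}+2\sqrt{\frac{\sigma_m\hat\zeta(\omega)}{T}} .\tag{13}
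$$
This holds however far $f$ is from equilibrium. The interactions enter its coefficients only through the equilibrium correlator and the largest cross section.

Lowering any of the reaction rates lowers $D$ at fixed $f$. Consequently, Eq. (13) remains true if $\hat\zeta$ and $\sigma_m$ are both taken from a *comparison gas* with $d\nu'\le d\nu$, while $D$ is that of the actual gas. We will use this freedom in Sec. V.

### B. Upper bounds

Equations (6) and (13) give
$$
\dot\Sigma\le\theta\sqrt{Vz}\;U+\kappa\theta H,\qquad U=\sqrt{D+4\omega H}.
$$
To integrate this inequality, we introduce
$$
k(t)=\int_t^{t_f}dt'\,\kappa\theta,\qquad\mu(t)=e^{2\omega(t_f-2t)},\qquad\Psi=e^{k}(\Sigma+\mu H).
$$

By Eq. (8), $\dot H=\dot\Sigma-D$ and $H\le\Sigma$. Hence
$$
\begin{aligned}
e^{-k}\dot\Psi&=(1+\mu)\dot\Sigma-\mu U^2-\kappa\theta(\Sigma+\mu H)\\
&\le(1+\mu)\,\theta\sqrt{Vz}\;U-\mu U^2-\kappa\theta(\Sigma-H)\\
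&\le\frac{(1+\mu)^2}{4\mu}\,\theta^2Vz ,
\end{aligned}
$$
where the last step maximizes over $U$. Since $\Psi(0)=0$ and $\Psi(t_f)\ge\Sigma(t_f)$, we obtain
$$
\boxed{\;\Sigma(t_f)\le\int_0^{t_f}dt\;\cosh^2[\omega(t_f-2t)]\;e^{k(t)}\,\frac{\theta^2V}{T}\,\hat\zeta(\omega)\;}\tag{14}
$$

The right-hand side is evaluated on the ideal trajectory, so it can be computed from box data without solving Eq. (1). The choices $\omega=0$ and $\omega=1/t_f$ give
$$
\zeta_{\rm eff}\le e^{\kappa_{\max}\ell}\;\overline{\zeta},\qquad\quad\zeta_{\rm eff}\le2.39\,e^{\kappa_{\max}\ell}\;\overline{\hat\zeta(1/t_f)} .\tag{15}
$$
In each case $\kappa_{\max}$ is the maximum of the corresponding $\kappa$ along the trajectory. The second bound stays finite even if the inclusive viscosity diverges.

A further bound needs no information about the rates. We use Young's inequality,
$$
y(F-1)\le h(F)+e^y-1-y,
$$
with $y=rX$ and $0<rb<3$. The function $(e^y-1-y)/y^2$ is increasing, and its Taylor series bounds its value at $y=rb$ by $1/[2(1-rb/3)]$, as in the proof of Bernstein's inequality. It follows that
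$$
\langle X,F-1\rangle\le\frac{H}{rV}+\frac{r\|X\|^2}{2(1-rb/3)} .
$$

The minimum over $r$ is $\|X\|\sqrt{2H/V}+bH/(3V)$. With $\|X\|^2=K/T$ and $H\le\Sigma$, Eq. (6) becomes a linear differential inequality for $\sqrt\Sigma$. Its integral is
$$
\sqrt{\Sigma(t_f)}\le\int_0^{t_f}dt\;\theta\,\sqrt{\frac{VK}{2T}}\;\exp\Big(\frac16\int_t^{t_f}dt'\,b\theta\Big).\tag{16}
$$
For a small uniform expansion this says $\zeta_{\rm eff}\le Kt_f/2$, which a collisionless gas attains.

### C. Lower bound

Let $\phi$ be a bounded function of the species, mass and comoving momentum, and let $N=V\int_p\phi f$. Only reactions change $N$. Its equilibrium value, on the other hand, changes by
$$
\delta N_*=N_*(t_f)-N_*(0)=-\int_0^{t_f}dt\,\theta V\langle X,\phi\rangle .
$$
Either the reactions follow this change and produce entropy, or the gas ends out of equilibrium. We estimate the two possibilities separately.

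The logarithmic mean of $A$ and $B$ does not exceed their arithmetic mean, so $(A-B)^2\le\frac12(A+B)(A-B)\ln(A/B)$. As in Ref. [14], Eq. (2) and the Cauchy-Schwarz inequality give
$$
[N(t_f)-N(0)]^2\le\mathcal A\int_0^{t_f}dt\,D,\qquad\mathcal A=\int_0^{t_f}dt\,V\!\int d\nu\,(\Delta\phi)^2\,\frac{A+B}2 .
$$
The quantity $\mathcal A$ is half the sum of $(\Delta\phi)^2$ over the reactions that actually occur.

Similarly, the pointwise Pinsker inequality $(F-1)^2\le\frac23(F+2)h(F)$ gives
$$
[N(t_f)-N_*(t_f)]^2\le2W\,H(t_f),\qquad W=\frac V3\int_p\phi^2(f+2f_*)\Big|_{t_f} .
$$

Because $N(0)=N_*(0)$, we have $|\delta N_*|\le(\mathcal A\int D\,dt)^{1/2}+(2WH)^{1/2}$. Applying Cauchy-Schwarz once more, together with Eq. (8), yields
$$
\Sigma(t_f)\ge\frac{(\delta N_*)^2}{\mathcal A+2W}.\tag{17}
$$

As a check, let $\ell\to0$ at constant $\theta$. Equation (17) becomes $\zeta_{\rm eff}\ge T\langle X,\phi\rangle^2/\langle\phi,(L+2/t_f)\phi\rangle$. The supremum over $\phi$ is $\hat\zeta(2/t_f)$, which by Eq. (10) is within 19% of the exact value.

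## V. Full hadron gas

### A. Widely separated reaction rates

We now sort the reactions into groups whose strengths can be varied independently:
$$
d\nu=\sum_{r=1}^R\lambda_r\,d\nu_r,\qquad\lambda_1\ge\lambda_2\ge\dots\ge\lambda_R\ge0 .
$$
The $d\nu_r$ are fixed, and the $\lambda_r$ have the dimension of a rate. We assume that one group $j$ is the bottleneck for equilibration, in the following sense:

1. The gas with reactions $d\nu_1+\dots+d\nu_j$ has an inclusive viscosity $\zeta^{(j)}$ that is bounded along the ideal trajectory.
2. Groups $1,\dots,j-1$ conserve some combination $N=\sum_iq_iN_i$ of hadron numbers for which $\delta N_*\ne0$.

Examples of such a combination are the pion number, with resonances counted by their pion content, and the number of baryons plus antibaryons. The equilibrium value of the latter per unit entropy is positive, analytic in $T$, and tends to zero as $T\to0$. It therefore has $\delta N_*\neq0$ except at isolated final temperatures.

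We fix the initial state and the shape of the expansion, $\theta(t)=\vartheta(t/t_f)/t_f$, with $\vartheta$ bounded and of arbitrary integral $\ell$. Below, $c$ and $C$ denote positive constants that may depend on these data, on the hadron list and on the $d\nu_r$, but **not on $t_f$ or on any $\lambda_r$**. The denominator of Eq. (7) is such a constant divided by $t_f$.

Equation (16) immediately gives $\Sigma(t_f)\le C$. For $\lambda_j>0$ we also apply Eq. (14) with $\omega=0$ and the comparison gas $d\nu'=\lambda_j(d\nu_1+\dots+d\nu_j)\le d\nu$. Its viscosity is $\zeta^{(j)}/\lambda_j$ and its $\sigma_m$ is proportional to $\lambda_j$. The rate therefore cancels in $\kappa$, and we obtain $\Sigma(t_f)\le C/(\lambda_jt_f)$.

For the lower bound we take $\phi=q_i$ in Eq. (17). The energy decreases during the expansion, so there are never more than $\mathcal E(0)/m_0$ hadrons. This gives $W\le C$. Only groups $r\ge j$ contribute to $\mathcal A$. Their widths and their values of $\sigma v_{\rm M}$ are at most $C\lambda_j$, so $\mathcal A\le C\lambda_jt_f$.

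Combining the three estimates, we find
$$
c\,\frac{t_f}{1+\lambda_jt_f}\le\zeta_{\rm eff}\le C\,\frac{t_f}{1+\lambda_jt_f}.\tag{18}
$$

The Laplace transform obeys bounds of the same form. To see this, we use the variational expression
$$
\hat\zeta(\omega)=T\sup_\phi\frac{\langle X,\phi\rangle^2}{\langle\phi,(\omega+L)\phi\rangle}.
$$
It shows that $\hat\zeta(2/t_f)\le\min(Kt_f/2,\ \zeta^{(j)}/\lambda_j)$. The trial function $\phi=q$ gives $\hat\zeta(2/t_f)\ge c\,\langle X,q\rangle^2\,t_f/(1+\lambda_jt_f)$. The average of $\langle X,q\rangle^2$ is a positive constant, because $\delta N_*\ne0$. We conclude that
$$
\boxed{\;c\;\overline{\hat\zeta(2/t_f)}\;\le\;\zeta_{\rm eff}\;\le\;C\;\overline{\hat\zeta(2/t_f)}\;}\tag{19}
$$
for the nonlinear Boltzmann equation, at any fixed size of the expansion, uniformly in the duration and in all the $\lambda_r$.

Neither coefficient in Eq. (5) has this property. The same trial function gives $\overline\zeta\ge c/\lambda_j$, so the inclusive viscosity is too large by an unbounded factor when $\lambda_jt_f\to0$. It is recovered in the opposite limit, as shown in App. A.

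For the cutoff, consider the situation it was designed for, with one fast and one slow group ($R=j=2$). Write $L=L_{\rm f}+L_{\rm s}$. Suppose that the nonzero spectrum of $L_{\rm f}$ lies above $1/\tau_{\rm f}$ and that $\|L_{\rm s}\|<1/t_f$.

The spectrum of $L$ then lies in $[0,\|L_{\rm s}\|]\cup[1/\tau_{\rm f},\infty)$. With $\tau^*=t_f$ this implies $\zeta_{\rm cut}\le K\tau_{\rm f}$. Since $\lambda_2t_f\le C$, Eq. (18) gives
$$
\frac{\zeta_{\rm eff}}{\overline{\zeta_{\rm cut}}}\ge c\,\frac{t_f}{\tau_{\rm f}} .\tag{20}
$$
The error of the cutoff thus grows with the separation between the fast modes and the lifetime.

### B. Values from the SMASH correlators

Table I evaluates Eq. (9) with the three-exponential fits of Ref. [5], whose parameters are listed in App. B. No new simulation is involved. These are small-expansion values at the stated temperature, and they assume that the fits describe the correlator for $t\le t_f$. We give central values only, since the covariances of the fits were not published.

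**Table I.** Bulk viscosities in MeV/fm². Each entry reads larger box / smaller box.

| $T$ (MeV) | $\zeta_{\rm cut}$ | $\zeta_{\rm eff}$, $t_f=10$ fm | $\zeta_{\rm eff}$, $t_f=30$ fm | $\zeta$ |
|---|---|---|---|---|
| 86 | 1.0 / 1.2 | 13 / 5.4 | 36 / 15 | 3300 / 580 |
| 114 | 4.8 / 4.5 | 15.1 / 14.2 | 37.0 / 34.3 | 230 / 195 |
| 142 | 12.0 / 11.5 | 44 / 44 | 100 / 99 | 290 / 267 |
| 172 | 34 / 72 | 123 / 120 | 257 / 247 | 527 / 528 |

In five of the six runs with $T\ge114$ MeV, the ratio $\zeta_{\rm eff}/\zeta_{\rm cut}$ is 3.1–3.8 for $t_f=10$ fm and 7.6–8.6 for $t_f=30$ fm. The exception is the smaller box at 172 MeV, where the ratios are 1.7 and 3.4.

At that temperature the two values of $\zeta_{\rm cut}$ differ by a factor of 2.1, a discrepancy left unresolved in Ref. [5]. The two values of $\zeta_{\rm eff}$ agree to about 2% and 4%. The cutoff depends on how a fit divides the correlator between its second and third exponentials, whereas Eq. (9) depends only on the correlator itself.

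At 86 MeV the boxes still disagree. Their values of $VC_\zeta(0)$ already differ by a factor of two, so we draw no conclusion from that row.

### C. Discussion and comparison

- **The cutoff of Ref. [5].** The conclusion that a short-lived system does not see the inclusive viscosity is confirmed by Eqs. (15) and (18). For well-separated modes, Eq. (9) reads $\zeta_{\rm eff}\simeq\zeta_{\rm cut}+K_{\rm slow}t_f/2$, with $K_{\rm slow}$ the total weight of the slow modes. The second term is an elastic response. It can be absorbed into the equation of state, as in partial chemical equilibrium [16], and $\zeta_{\rm cut}$ is then the appropriate viscosity. It cannot be dropped while the equilibrium equation of state is kept.

- **Bayesian extractions.** References [1,2] use the equilibrium equation of state, so their proximity to $\zeta_{\rm cut}/s$ does not show that the slow modes decouple. At 142 MeV, Eq. (9) reaches $\zeta_{\rm cut}$ already at $t_f\simeq2$ fm. We do not infer a conflict with data, since hybrid models treat only the beginning of the hadronic stage as a fluid.

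- **Relaxation and rheological models.** References [8–10] treat many modes in linear response, and Refs. [11,12] treat one variable nonlinearly. Within those settings they give exact constitutive relations. Our results are inequalities, but they cover the full nonlinear momentum and species dependence.

- **Finite-time thermodynamics.** The Green-Kubo expression for excess work is usually obtained as an approximation for slow driving [17]. Recent upper bounds for time-dependent protocols rest on a curvature condition that limits the longest relaxation time [18]. Equation (14) needs no such limit and retains the weight of each mode.

The constants deserve a comment. For $b\simeq3$, $\sigma_m\simeq20$ fm² and $\hat\zeta/T\simeq0.5$ fm⁻², one has $\kappa\simeq9$. Equation (15) is then numerically restrictive only for $\ell$ up to a few tenths. Equation (16) deteriorates much more slowly. For $\ell=1.5$, with $b=3$ and $VK/T$ held constant, its exponential increases the bound on $\Sigma$ by a factor of 2.2. For large expansions, Eq. (19) determines the dependence on lifetime and rates but not a precise prefactor.

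## VI. Conclusions

We have defined the effective bulk viscosity of a hadron gas through the energy it retains after an expansion, and bounded it from both sides within the nonlinear Boltzmann equation. Under the bottleneck assumptions of Sec. V, it is comparable to the Laplace transform of the Green-Kubo function at $\omega=2/t_f$, uniformly in the lifetime and the reaction rates. For small uniform expansions the two agree within 19%.

Modes slower than the lifetime therefore do contribute, with their relaxation time replaced by a time of order $t_f$. In the SMASH correlators the slowest mode supplies most of the effective viscosity. Keeping it raises the estimate severalfold and brings the two box sizes into agreement for $T\ge114$ MeV.

The results assume Boltzmann statistics, zero net charges, bounded masses and rates, and an isotropic expansion that starts in equilibrium. Equations (16) and (17) also hold for multiparticle reactions, whereas Eq. (13) uses the restriction to two hadrons on each side.

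## Appendix A: The long-lived limit

Here we show that $\zeta_{\rm eff}\to\overline\zeta$ as $t_f\to\infty$, at fixed rates and fixed $\vartheta$, for any $\ell$. For this statement we make two further assumptions along the trajectory. The null space of $L$ is spanned by energy, momentum and the net charges, and all other relaxation times are at most $\tau_{\max}$.

Since $X$ is orthogonal to this null space, $\zeta\le K\tau_{\max}$. Equation (14) with $\omega=0$, applied to each interval $[0,t]$, shows that $\Sigma$, $H$ and $\int D\,dt$ are all $O(1/t_f)$.

We first control the component of $g$ in the null space. For a conserved quantity $\psi$,
$$
2\langle\psi,g\rangle=\langle\psi,F-1\rangle-\langle\psi,g^2\rangle .
$$
The first term equals $T\Sigma/V$ for the energy and vanishes otherwise. For the second we use $|\psi|\le CE_p$.

For $y\ge0$ one has $yg^2\le h(F)+e^y$. This follows from Young's inequality if $F\ge1$, and from $g^2\le1$ otherwise. We apply it with $y=E_p/2T$ in the region $E_p>\Lambda T$, and use $g^2\le h(F)$ elsewhere:
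$$
\langle E_p/T,g^2\rangle\le(\Lambda+2)H/V+O(e^{-\Lambda/4}).
$$
With $\Lambda=4\ln t_f$, in fixed units of time, the null component of $g$ is $O(t_f^{-1}\ln t_f)$.

The orthogonal component has squared norm at most $\tau_{\max}\langle g,Lg\rangle$, which is bounded by Eq. (12). Together these give $\int\theta\|g\|^2dt=O(t_f^{-2}\ln^2t_f)$.

Let $Z=\int dt\,\theta^2V\zeta/T$, which is proportional to $1/t_f$. Integrating Eq. (13) with $\omega=0$ and using Eq. (8) yields
$$
\Sigma\le\sqrt{Z\Sigma}+O(t_f^{-2}\ln^2t_f).
$$
Thus $\limsup\zeta_{\rm eff}\le\overline\zeta$.

For the converse, let the function $\phi$ of Sec. IV C also depend on $\xi=t/t_f$, with a bounded $\xi$ derivative. Then
$$
\frac{d}{dt}\big[V\langle\phi,F-1\rangle\big]=V\langle\partial_t\phi,F-1\rangle+\theta V\langle X,\phi\rangle-V\!\int d\nu\,\Delta\phi\,(A-B).
$$
We have $\int_p|f-f_*|=O(t_f^{-1/2})$. After integration over time, the left-hand side and the first term on the right therefore vanish in the limit.

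The integral of the last term is at most $\sqrt{\mathcal A\Sigma}$ in magnitude. Since the rates are bounded, $\mathcal A/t_f\to\int_0^1d\xi\,V\langle\phi,L\phi\rangle$. Hence
$$
\liminf t_f\Sigma\ \ge\ \frac{\big(\int_0^1d\xi\,\vartheta V\langle X,\phi\rangle\big)^2}{\int_0^1d\xi\,V\langle\phi,L\phi\rangle}.
$$
As $L$ is bounded, we may let $\phi$ approach $\vartheta L^{-1}X$ in the mean square. The right-hand side then tends to $t_fZ$, which completes the proof.

## Appendix B: Multi-exponential parameters

Table II lists the central values of the global fits $C_\zeta(t)=\sum_iC_ie^{-t/\tau_i}$ given in Ref. [5]. The weights in Eq. (9) are $K_i=VC_i/T$, and $\zeta_{\rm cut}$ retains $i=1,2$. That reference labels the amplitudes in GeV² fm⁻³. We read them in GeV² fm⁻⁶, the dimension of a squared pressure. The ratios $\zeta_{\rm eff}/\zeta_{\rm cut}$ do not depend on this choice.

**Table II.** Fit parameters from Ref. [5]. Box lengths and times are in fm.

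| $T$ (MeV) | Box length | Unit of $C_i$ | $C_1,\ C_2,\ C_3$ | $\tau_1,\ \tau_2,\ \tau_3$ |
|---|---|---|---|---|
| 86 | 100 | $10^{-11}$ | 2.49, 1.23, 20.5 | 1.21, 4.3, 1388 |
| 86 | 60 | $10^{-11}$ | 13.5, 4.08, 37.7 | 1.36, 7.2, 616 |
| 114 | 60 | $10^{-10}$ | 9.59, 2.97, 12.8 | 1.10, 4.9, 93.0 |
| 114 | 40 | $10^{-9}$ | 2.97, 1.26, 4.03 | 1.02, 4.0, 84.4 |
| 142 | 40 | $10^{-8}$ | 1.15, 0.552, 1.71 | 0.73, 3.3, 36.1 |
| 142 | 20 | $10^{-8}$ | 9.63, 3.62, 13.8 | 0.77, 3.6, 32.9 |
| 172 | 20 | $10^{-7}$ | 2.86, 1.50, 4.91 | 0.58, 3.7, 21.6 |
| 172 | 10 | $10^{-6}$ | 2.28, 1.98, 3.05 | 0.57, 5.6, 25.7 |
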